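\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On an elementary proof of the bilinear Strichartz estimate on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bilinear Strichartz estimate of Fan, Staffilani, Wang and Wilson on rescaled irrational tori, in every dimension $d\geq 2$ and for the whole range of parameters. It rests on one Cauchy--Schwarz inequality for sums over parallelograms and on a recurrence in one variable. No decoupling, incidence geometry or number theory is used.
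\end{abstract}
\maketitle

\section{Introduction}

In \cite{FSWW} Fan, Staffilani, Wang and Wilson extended the bilinear Strichartz estimate of \cite{DPST} to irrational tori by way of a bilinear decoupling theorem. In this note we obtain their estimate directly from Plancherel's theorem and the triangle and Cauchy--Schwarz inequalities.

\subsection{Statement of the problem and main results}

Fix $d\geq 2$, $\lambda\geq 1$ and $\alpha_1,\dots,\alpha_{d-1}\in[1/2,1]$, rational or not. The rescaled torus and its frequency lattice are
\[
\TT^d_\lambda=\RR^d/\lambda(\ZZ\times\alpha_1\ZZ\times\dots\times\alpha_{d-1}\ZZ),
\qquad
\Lambda=\lambda^{-1}(\ZZ\times\alpha_1^{-1}\ZZ\times\dots\times\alpha_{d-1}^{-1}\ZZ).
\]
If $\phi(x)=\sum_{k\in\Lambda}a(k)e^{2\pi i k\cdot x}$, the solution of $iu_t+\Delta u=0$ with datum $\phi$ is
\[
U_\lambda(t)\phi(x)=\sum_{k\in\Lambda}a(k)e^{2\pi i k\cdot x-4\pi^2 i|k|^2t}.
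\]
The opposite sign convention reduces to this one by complex conjugation. We prove the main theorem of \cite{FSWW}, which reads as follows.

\begin{thm}\label{main}
Let $N_1\geq N_2\geq 1$, and let $\phi_j\in L^2(\TT^d_\lambda)$ have frequencies in $\{|k|\sim N_j\}$, $j=1,2$. Let $\epsilon>0$. If $d=2$, then
\begin{equation}\label{main2}
\|U_\lambda\phi_1\cdot U_\lambda\phi_2\|_{L^2([0,1]\times\TT^d_\lambda)}
\lesssim_\epsilon N_2^\epsilon\Big(\frac1\lambda+\frac{N_2}{N_1}\Big)^{1/2}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\end{equation}
If $d\geq3$, then
\begin{equation}\label{main3}
\|U_\lambda\phi_1\cdot U_\lambda\phi_2\|_{L^2([0,1]\times\TT^d_\lambda)}
\lesssim_\epsilon N_2^\epsilon\Big(\frac{N_2^{d-3}}\lambda+\frac{N_2^{d-1}}{N_1}\Big)^{1/2}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\end{equation}
The constants do not depend on $\lambda$, $N_1$, $N_2$ or the $\alpha_j$.
\end{thm}

The formulation in \cite{FSWW}, with a time cut-off supported in $[0,1]$, follows at once.

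Our strategy is to restrict the frequencies of the product $U_\lambda\phi_1\overline{U_\lambda\phi_2}$ and to leave those of the data free. For finitely supported $a,b:\Lambda\to\mathbb C$, $m\in\Lambda$ and $M\subset\RR^d$, put
\begin{equation}\label{defS}
F_m^{a,b}(t)=\sum_{k\in\Lambda}a(k+m)\overline{b(k)}\,e^{-8\pi^2 it\,m\cdot k},
\qquad
S(a,b;M)=\sum_{m\in M\cap\Lambda}\int_\RR|F^{a,b}_m(t)|^2\,W(t)\,dt,
\end{equation}
where $W(t)=\sin^2t/(\pi t^2)$. For bounded $M$, let $K(M)$ be the smallest constant such that
\[
S(a,b;M)\leq K(M)\|a\|_{\ell^2}^2\|b\|_{\ell^2}^2\qquad\text{for all }a,b.
\]
Theorem \ref{main} is a consequence of the following bound for balls.

\begin{thm}\label{ball}
Let $B\subset\RR^d$ be the closed ball with center $h$ and radius $N\geq1$, and let $\rho=N/(|h|+N)$. For every $\epsilon>0$,
\[
K(B)\lesssim_\epsilon N^\epsilon\lambda^d\cdot
\begin{cases}
\lambda^{-1}+\rho, & d=2,\\
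\lambda^{-1}N^{d-3}+\rho N^{d-2}, & d\geq 3.
\end{cases}
\]
\end{thm}

\begin{rem}
The shape of the torus enters only through its volume and the separation of the points of $\Lambda$. The proof therefore applies to the dilates of any fixed flat torus, rectangular or not. The bilinear decoupling theorem that serves as the tool in \cite{FSWW} is neither used nor reproved here.
\end{rem}

\subsection{Background and motivation}

Estimate \eqref{main2} is the periodic counterpart of Bourgain's Euclidean bilinear estimate \cite{B98}. De Silva, Pavlovi\'c, Staffilani and Tzirakis \cite{DPST} introduced it in order to run the I-method for the cubic NLS on $\TT^2$. Their argument, like that of \cite{B93}, counts lattice points and needs a rational torus. On irrational tori even the case $\lambda=1$, $N_1=N_2$ of \eqref{main2}, which is the $L^4$ Strichartz estimate, was first obtained from the decoupling theorem of Bourgain and Demeter \cite{BD}.

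The proof in \cite{FSWW} treats several ranges of $\lambda$ separately. For $d=2$ it combines a splitting into adjacent and nonadjacent strips, parabolic rescaling and two nested inductions. For $d\geq3$ it calls on \cite{BD}. Demeter and Wu \cite{DW} adapted the two dimensional argument to the hyperbolic paraboloid. An appendix of J.~Wang \cite{W} gives a simpler proof of the bilinear decoupling theorem of \cite{FSWW}, which passes through linear decoupling inequalities on plates.

There are also recent linear results with a logarithmic loss. Herr and Kwak \cite{HK} on the square torus, and M.~Wang and Xiong \cite{WX} on irrational tori, count parallelograms with the Szemer\'edi--Trotter theorem. Oliveira and Ramos \cite{OR} prove sharp decoupling in $\RR^3$ by an entropy argument; see also the work of Lai and Xu cited there. These linear statements do not contain the gain $\lambda^{-1}+N_2/N_1$.

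Several of our ingredients have appeared before. The geometry behind our recurrence is that of \cite{FSWW}: transversality confines the interaction to a thin strip, in which the same problem reappears at a smaller scale. The decompositions into cubes and plates are standard, see \cite{B93,HTT,FSWW}. The weight $W$, and the Cauchy--Schwarz inequality applied after exchanging the two sides of a parallelogram, are used in \cite{WX}, and the same symmetry is used in \cite{OR}.

What we add is the choice of $K(M)$, for a sector $M$, as the quantity on which to induct, together with Lemma \ref{exchange} below. Since $K$ is subadditive in $M$, no splitting into adjacent and nonadjacent pieces is needed. There is no rescaling, all $\lambda\geq1$ are treated at once, and the same induction serves every dimension.

\subsection{Notation}

Constants implied by $\lesssim$ and $\sim$ depend only on $d$, on the constants in the hypothesis $|k|\sim N_j$, and on any parameter shown as a subscript. We write $\|a\|=\|a\|_{\ell^2(\Lambda)}$. Summation variables $k,l,m,n$ always lie in $\Lambda$. A \emph{box} is a closed rectangular box with positive side lengths and any orientation. We describe sets in whichever orthonormal basis of $\RR^d$ is convenient. We put
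\[
J=[-1/\lambda,1/\lambda]^{d-2},
\]
and this factor is to be omitted when $d=2$.

\subsection{The weight $W$ and the constant $K(M)$}

The Fej\'er kernel $W$ is nonnegative, has integral $1$, and is bounded below on $[0,1]$. Moreover
\[
w(s):=\int_\RR e^{8\pi^2its}\,W(t)\,dt=\max(1-4\pi^2|s|,0)
\]
is even and nonnegative, and vanishes for $|s|>1$. Expanding the square in \eqref{defS} gives a sum over parallelograms with sides $m$ and $n$:
\begin{equation}\label{expand}
S(a,b;M)=\sum_{m\in M}\sum_{k,n}a(k+m)\,\overline{a(k+m+n)}\;\overline{b(k)}\,b(k+n)\,w(m\cdot n).
\end{equation}
Thus $S(a,b;M)\leq S(|a|,|b|;M)$, and in estimating $K(M)$ we may take $a,b\geq0$.

By \eqref{defS}, $K$ is monotone and subadditive:
\begin{equation}\label{subadd}
K(M)\leq K(M_1)+\dots+K(M_r)\qquad\text{if }M\subset M_1\cup\dots\cup M_r.
\end{equation}
Also $K(M)\leq\#(M\cap\Lambda)$, because $|F_m^{a,b}|\leq\|a\|\|b\|$. A box with side lengths $\ell_1,\dots,\ell_d$ can be cut into $\lesssim\prod_j(1+\lambda\ell_j)$ pieces of diameter less than $1/\lambda$, and each piece contains at most one point of $\Lambda$. In particular, in any orthonormal basis,
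\begin{equation}\label{count}
K\big([-s,s]\times[-s',s']\times J\big)\lesssim(1+\lambda s)(1+\lambda s')\lesssim\lambda+\rho\lambda^2
\qquad\text{if }s,s'\lesssim1\text{ and }ss'\lesssim\rho.
\end{equation}
This is the only lattice point count in the paper.

\section{Proof of Theorem \ref{main} assuming Theorem \ref{ball}}

Let $a,b$ be the coefficient sequences of $\phi_1,\phi_2$, let $u_j=U_\lambda\phi_j$, and let $V\sim\lambda^d$ be the volume of $\TT^d_\lambda$. Then $\|\phi_1\|_{L^2}^2=V\|a\|^2$, $\|\phi_2\|_{L^2}^2=V\|b\|^2$, and
\[
u_1\overline{u_2}=\sum_m e^{2\pi i m\cdot x-4\pi^2i|m|^2t}\,F^{a,b}_m(t).
\]
Since $|u_1u_2|=|u_1\overline{u_2}|$, Plancherel's theorem in $x$ gives
\[
\|u_1u_2\|^2_{L^2([0,1]\times\TT^d_\lambda)}\lesssim V\,S(a,b;\RR^d).
\]

Partition $\RR^d$ into congruent cubes $Q$ of diameter $N_2$, and let $a_Q$ be the restriction of $a$ to $Q+\supp b$. These sets have bounded overlap, since $\supp b\subset\{|k|\lesssim N_2\}$. For $m\in Q$ we have $F^{a,b}_m=F_m^{a_Q,b}$. Hence
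\[
S(a,b;\RR^d)=\sum_QS(a_Q,b;Q)\lesssim\Big(\sup_{Q:\,a_Q\neq0}K(Q)\Big)\|a\|^2\|b\|^2,
\]
and therefore
\[
\|u_1u_2\|^2_{L^2([0,1]\times\TT^d_\lambda)}\lesssim\lambda^{-d}\Big(\sup_{Q:\,a_Q\neq0}K(Q)\Big)\|\phi_1\|_{L^2}^2\|\phi_2\|_{L^2}^2.
\]
If $a_Q\neq0$, the center $h$ of $Q$ satisfies $|h|+N_2\gtrsim N_1$. So Theorem \ref{ball} applies to a ball containing $Q$, with $N=N_2$ and $\rho\lesssim N_2/N_1$. This gives \eqref{main2} and \eqref{main3}. \qed

\section{An overview of the proof of Theorem \ref{ball}}

For $N,\rho>0$, an \emph{$(N,\rho)$-sector} is a set which, in some orthonormal basis, has the form
\begin{equation}\label{sector}
\{(r\cos\theta,r\sin\theta):0\leq r\leq N,\ |\theta|\leq\rho\}\times J.
\end{equation}
For $\rho\geq\pi$ the first factor is a disc. Let $T(N,\rho)$ be the supremum of $K$ over all $(N,\rho)$-sectors. It is finite and nondecreasing in both variables. Dividing the range of $\theta$ into equal parts and using \eqref{subadd}, we get
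\begin{equation}\label{angle}
T(N,j\rho)\leq j\,T(N,\rho),\qquad j=1,2,\dots.
\end{equation}

We reduce Theorem \ref{ball} to an estimate for sectors.

\begin{prop}\label{sectorprop}
For $N\geq1$, $0<\rho\leq\pi$ and $\epsilon>0$,
\[
T(N,\rho)\lesssim_\epsilon N^\epsilon(\lambda+\rho\lambda^2).
\]
\end{prop}

Both the reduction and the proposition rest on two lemmas. The first trades a condition on the side $m$ in \eqref{expand} for a condition on the side $n$. Write
\[
M^\perp=\{n\in\RR^d:\ |m\cdot n|\leq1\text{ for some }m\in M\}.
\]

\begin{lem}\label{exchange}
Let $R$ be a box centered at the origin, and suppose that $M$ is contained in a translate of $R$. Then
\[
K(M)\leq 3^d\,K(M^\perp\cap R).
\]
In particular $K(M)\leq3^dK(R)$.
\end{lem}

The second lemma is the case of the first in which $M$ is a thin box pointing away from the origin. The vectors orthogonal to $M$ then run across $R$, so they are shorter by a factor $\rho$, and their directions still fill an angle of only $O(\rho)$.

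\begin{lem}\label{transversal}
Let $L\geq1$ and $0<\rho\leq1$. If $M\subset[L/4,L]\times[-\rho L,\rho L]\times J$ in some orthonormal basis, then
\[
K(M)\lesssim T(9d\rho L,\rho)+\lambda+\rho\lambda^2.
\]
\end{lem}

Section \ref{secred} deduces Theorem \ref{ball} from these three statements. The lemmas are proved in Section \ref{sectrans}, and the proposition in Section \ref{secind}.

\section{Proposition \ref{sectorprop} implies Theorem \ref{ball}}\label{secred}

Put $L=|h|+N$, so that $\rho L=N$.

\subsection{The case $d=2$}
If $|h|<2N$, then $\rho>1/3$ and $B$ lies in a $(3N,\pi)$-sector. Proposition \ref{sectorprop} gives $K(B)\lesssim_\epsilon N^\epsilon\lambda^2\lesssim N^\epsilon\rho\lambda^2$.

If $|h|\geq2N$, take the first basis vector along $h$. Since $|h|-N\geq L/3$, we have $B\subset[L/4,L]\times[-\rho L,\rho L]$. Lemma \ref{transversal} and Proposition \ref{sectorprop} give
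\[
K(B)\lesssim T(18N,\rho)+\lambda+\rho\lambda^2\lesssim_\epsilon N^\epsilon(\lambda+\rho\lambda^2).
\]

\subsection{The case $d\geq3$}
Choose the basis so that $h=|h|e_d$. Then $B$ lies in a translate of $R=[-N,N]^d$. Let $n\in B^\perp\cap R$, and take $m\in B$ with $|m\cdot n|\leq1$. We have
\[
L|n_d|=|h\cdot n|+N|n_d|\leq1+|m-h|\,|n|+N^2\lesssim N^2,
\]
that is, $|n_d|\lesssim\rho N$. So $B^\perp\cap R$ is covered by $\lesssim(\lambda N)^{d-3}(1+\lambda\rho N)$ translates of the box $R_0=[-N,N]^2\times J$. By Lemma \ref{exchange} and Proposition \ref{sectorprop}, the value of $K$ on each translate is at most
\[
3^dK(R_0)\leq3^d\,T(2N,\pi)\lesssim_\epsilon N^\epsilon\lambda^2.
\]
Using Lemma \ref{exchange} once more, and then \eqref{subadd}, we obtain
\[
K(B)\leq3^dK(B^\perp\cap R)\lesssim_\epsilon N^\epsilon\lambda^2(\lambda N)^{d-3}(1+\lambda\rho N)
=N^\epsilon\lambda^d\big(\lambda^{-1}N^{d-3}+\rho N^{d-2}\big).
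\]
This proves Theorem \ref{ball}. \qed

\section{Transversality}\label{sectrans}

\begin{proof}[Proof of Lemma \ref{exchange}]
Let $M\subset h+R$ and $M'=M^\perp\cap R$, and let $a,b\geq0$. Partition $\RR^d$ into a grid of half-open translates $\tau$ of $\frac12R$. Let $b_\tau$ be the restriction of $b$ to $\tau$, and let $a_\tau$ be the restriction of $a$ to $\tau+h+R$. Every point lies in $3^d$ of the sets $\tau+h+R$, so
\begin{equation}\label{mass}
\sum_\tau\|a_\tau\|^2=3^d\|a\|^2,\qquad\sum_\tau\|b_\tau\|^2=\|b\|^2.
\end{equation}

Fix $\tau$ and expand $S(a_\tau,b_\tau;M)$ as in \eqref{expand}. In a nonzero term both $k$ and $k+n$ lie in $\tau$, so $n\in R$. Also $|m\cdot n|\leq1$ with $m\in M$, so $n\in M^\perp$. All terms are nonnegative, so we may keep the condition $n\in M'$ and discard the condition $m\in M$. Substituting $l=k+m$ and applying the Cauchy--Schwarz inequality in $(n,t)$, we find
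\begin{align*}
S(a_\tau,b_\tau;M)
&\leq\sum_{n\in M'}\sum_{k,l}a_\tau(l)\,a_\tau(l+n)\,b_\tau(k)\,b_\tau(k+n)\,w\big(n\cdot(l-k)\big)\\
&=\sum_{n\in M'}\int_\RR F_n^{a_\tau,a_\tau}(t)\,\overline{F_n^{b_\tau,b_\tau}(t)}\,W(t)\,dt\\
&\leq S(a_\tau,a_\tau;M')^{1/2}\,S(b_\tau,b_\tau;M')^{1/2}\\
&\leq K(M')\,\|a_\tau\|^2\|b_\tau\|^2.
\end{align*}

For $m\in M$ we have $F_m^{a,b}=\sum_\tau F_m^{a_\tau,b_\tau}$. Since $S^{1/2}$ is an $L^2$ norm of $F$ in $(m,t)$, the triangle inequality gives
\[
S(a,b;M)^{1/2}\leq\sum_\tau S(a_\tau,b_\tau;M)^{1/2}\leq K(M')^{1/2}\sum_\tau\|a_\tau\|\|b_\tau\|.
\]
By Cauchy--Schwarz and \eqref{mass}, the last sum is at most $3^{d/2}\|a\|\|b\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transversal}]
Let $R=[-L,L]\times[-\rho L,\rho L]\times J$. By Lemma \ref{exchange} it is enough to bound $K(M^\perp\cap R)$. Let $n\in M^\perp\cap R$, and take $m\in M$ with $|m\cdot n|\leq1$. The last $d-2$ coordinates contribute at most $d-2$ to $|m\cdot n|$, so $|m_1n_1|\leq|m_2n_2|+d$. Hence
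\[
|n_1|\leq4\rho|n_2|+\frac{4d}{L},\qquad|n_2|\leq\rho L.
\]

The points with $|n_2|\leq1$ lie in $[-s,s]\times[-s',s']\times J$, where $s=4d(\rho+1/L)$ and $s'=\min(1,\rho L)$. Here $s\leq8d$, $s'\leq1$ and $ss'\leq8d\rho$. By \eqref{count}, the value of $K$ on this set is $\lesssim\lambda+\rho\lambda^2$.

If $|n_2|>1$, then $\rho L>1$, so $1/L<\rho|n_2|$ and $|n_1|\leq8d\rho|n_2|$. The vector $(n_1,n_2)$ then has length at most $9d\rho L$, and makes an angle at most $8d\rho$ with $(0,1)$ or $(0,-1)$. These points therefore lie in two $(9d\rho L,8d\rho)$-sectors. By \eqref{angle}, the value of $K$ on each is at most $8d\,T(9d\rho L,\rho)$.

The lemma now follows from \eqref{subadd}.
\end{proof}

\section{Induction procedure and proof of Proposition \ref{sectorprop}}\label{secind}

Fix $0<\rho\leq1$ for the moment, and write $f(N)=T(N,\rho)/(\lambda+\rho\lambda^2)$.

If $N\leq1$, the sector \eqref{sector} lies in $[-1,1]\times[-\rho,\rho]\times J$, and \eqref{count} applies. If $N>1$, we cut the sector at $r=N/2$. The inner part is an $(N/2,\rho)$-sector. Since $\cos1>1/2$, the outer part lies in $[N/4,N]\times[-\rho N,\rho N]\times J$, and Lemma \ref{transversal} applies with $L=N$. So there is a constant $C=C(d)$ such that
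\begin{equation}\label{rec}
\begin{aligned}
f(N)&\leq C &&\text{for }0<N\leq1,\\
f(N)&\leq f(N/2)+Cf(9d\rho N)+C &&\text{for }N>1.
\end{aligned}
\end{equation}

Given $\epsilon>0$, choose $\rho_0=\rho_0(d,\epsilon)>0$ so small that
\[
9d\rho_0\leq\tfrac12\qquad\text{and}\qquad\gamma:=2^{-\epsilon}+C(9d\rho_0)^\epsilon<1,
\]
and put $A=(C^2+C)/(1-\gamma)$. We claim that if $\rho\leq\rho_0$, then
\begin{equation}\label{claim}
f(N)\leq C+AN^\epsilon\qquad\text{for all }N>0.
\end{equation}
This holds for $N\leq1$. Suppose it holds for $N\leq2^j$, where $j\geq0$, and let $2^j<N\leq2^{j+1}$. Both $N/2$ and $9d\rho N$ are at most $2^j$, so \eqref{rec} gives
\[
f(N)\leq C+(C^2+C)+\gamma AN^\epsilon=C+(1-\gamma)A+\gamma AN^\epsilon\leq C+AN^\epsilon.
\]
This proves \eqref{claim}, and with it the proposition for $\rho\leq\rho_0$.

Finally, for $\rho_0<\rho\leq\pi$ and $N\geq1$, inequality \eqref{angle} gives
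\[
T(N,\rho)\leq\lceil\pi/\rho_0\rceil\,T(N,\rho_0)\lesssim_\epsilon N^\epsilon(\lambda+\rho\lambda^2).
\]
The proof of Proposition \ref{sectorprop}, and hence of Theorem \ref{main}, is complete. \qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{B98} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no.~5, 253--283.

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{DW} C.~Demeter and S.~Wu, \emph{Restriction and decoupling estimates for the hyperbolic paraboloid in $\RR^3$}, arXiv:2505.09037.

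\bibitem{DPST} D.~De Silva, N.~Pavlovi\'c, G.~Staffilani and N.~Tzirakis, \emph{Global well-posedness for a periodic nonlinear Schr\"odinger equation in 1D and 2D}, Discrete Contin. Dyn. Syst. \textbf{19} (2007), 37--65.

\bibitem{FSWW} C.~Fan, G.~Staffilani, H.~Wang and B.~Wilson, \emph{On a bilinear Strichartz estimate on irrational tori}, Anal. PDE \textbf{11} (2018), 919--944.

\bibitem{HK} S.~Herr and B.~Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\TT^2$}, Forum Math. Pi \textbf{12} (2024), e14.

\bibitem{HTT} S.~Herr, D.~Tataru and N.~Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\TT^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{OR} I.~Oliveira and J.~Ramos, \emph{An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\RR^3$}, arXiv:2612.38022.

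\bibitem{W} J.~Wang, \emph{Sharp shell-type bilinear decoupling and improved Strichartz estimates on tori}, arXiv:2608.19531.

\bibitem{WX} M.~Wang and Y.~Xiong, \emph{Strichartz estimates on two-dimensional irrational tori}, arXiv:2610.09689.

\end{thebibliography}
\end{document}
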